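\documentclass{article}

\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\CS}[1]{\SL_2(\Z,#1)}

\begin{document}
\title{Conjugacy separability of graphs of free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study conjugacy separability of groups that split as finite graphs of finitely generated free abelian groups. When the edge groups are cyclic, it is equivalent to residual finiteness. For residually finite groups whose reduced splitting has no strictly ascending loop, we show that it is decidable when the edge groups have rank at most two, and undecidable in rank three. We also characterize the conjugacy separable generalized Baumslag--Solitar groups of every rank.
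\end{abstract}

\section{Introduction and statement of results}

A group $G$ is \emph{conjugacy separable} if any two non-conjugate elements have non-conjugate images in some finite quotient. Equivalently, every conjugacy class is closed in the profinite topology. This property implies residual finiteness, and for finitely presented groups it gives a solution to the conjugacy problem. It holds for finitely generated virtually free groups \cite{Dyer}, graph manifold groups \cite{WZ}, right-angled Artin groups \cite{Minasyan} and free-by-cyclic groups \cite{DHKT}, but it need not pass to subgroups of finite index \cite{MM}.

A \emph{rank $n$ GBS group} is the fundamental group of a finite graph of groups in which every vertex group and every edge group is $\Z^n$. Lopez de Gamiz Zearra and Shepherd \cite{LS} proved that such a group is residually finite exactly when it is an ascending HNN extension of $\Z^n$ or is virtually $\Z^n$-by-free. They also settled subgroup separability and cyclic subgroup separability. Less is known about conjugacy. Sokolov proved conjugacy separability for the ascending HNN extensions \cite{Sokolov05} and for the residually finite groups of rank $1$ \cite{Sokolov24}. On the other hand, Bogopolski, Martino and Ventura \cite{BMV} constructed $\Z^4$-by-free groups with unsolvable conjugacy problem.

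Here we let the ranks vary. A \emph{graph of free abelian groups} will mean a finite connected graph of finitely generated free abelian groups. Besides the GBS groups, this class contains the coherent right-angled Artin groups and the tubular groups (vertex groups $\Z^2$, edge groups $\Z$). Residual finiteness of tubular groups was characterized by Hoda, Wise and Woodhouse \cite{HWW}. Our main result finds the rank of the edge groups at which conjugacy separability stops being decidable. A loop is \emph{strictly ascending} if exactly one of its two edge maps is onto.

\begin{thm}\label{thm:main}
Consider reduced graphs of free abelian groups, with fundamental group $G$.
\begin{enumerate}
\item If the edge groups have rank at most $1$, then $G$ is conjugacy separable if and only if it is residually finite.
\item If the edge groups have rank at most $2$, there is no strictly ascending loop and $G$ is residually finite, then an algorithm decides whether $G$ is conjugacy separable.
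\item If rank $3$ is allowed in (2), then there is no such algorithm. The problem is $\Pi^0_2$-complete, even when the vertex groups also have rank at most $3$.
\end{enumerate}
\end{thm}

In Section \ref{sec:elliptic} we reduce the problem to elements of vertex groups. This parallels Beeker's solution of the conjugacy problem for hyperbolic elements \cite{Beeker}. We deduce part (1), so in particular residually finite tubular groups are conjugacy separable. We also obtain the following, with no bound on ranks.

\begin{thm}[Theorem \ref{thm:undistorted}]
Let $G$ be residually finite and split as a graph of free abelian groups with undistorted vertex groups. Then every finitely generated subgroup of $G$ is conjugacy separable.
\end{thm}

Part (2) is proved in Section \ref{sec:two}, where we give an explicit criterion (Theorem \ref{thm:two}). It rests on strong approximation and on Chevalley's theorem on units. Part (3) is proved in Section \ref{sec:three} by simulating Conway's Fractran programs.

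In Section \ref{sec:gbs} we return to GBS groups, and add conjugacy separability to the properties characterized in \cite{LS}.

\begin{thm}[Theorem \ref{thm:gbs}]
A rank $n$ GBS group $G$ is conjugacy separable if and only if either
\begin{itemize}
\item $G$ is an ascending HNN extension of $\Z^n$; or
\item $G$ has a normal subgroup $A\cong\Z^n$ acting trivially on the Bass--Serre tree, and for every elliptic $g$ the set of conjugates of $g$ in $gA$ is closed in the congruence topology of $gA$.
\end{itemize}
\end{thm}

We make the second condition explicit for $n=2$ (Corollary \ref{cor:n=2}), and show that it is undecidable for $n\geq4$ (Proposition \ref{prop:four}). The closing examples include a conjugacy separable group $\Z^2\rtimes F_2$ with a subgroup of index $5$ that is not conjugacy separable.

Two cases are not settled here. We do not know whether the condition is decidable for rank $3$ GBS groups. We also treat strictly ascending loops only for GBS groups and for cyclic edge groups.

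\tableofcontents

\section{Preliminaries}

\subsection{Conjugacy in graphs of abelian groups}

We refer to \cite{Serre} for Bass--Serre theory. Each oriented edge $e$ has a reverse $\bar e$, endpoints $\iota e$ and $\tau e$, a group $G_e=G_{\bar e}$, and injections $\alpha_e\colon G_e\to G_{\iota e}$ and $\omega_e=\alpha_{\bar e}\colon G_e\to G_{\tau e}$. We call the subgroups $\alpha_e(G_e)$ \emph{edge images}. Vertex and edge groups are written additively. The graph of groups is \emph{reduced} if $\alpha_e$ is onto only when $e$ is a loop. This can always be arranged by collapsing edges.

Let $X$ be the disjoint union of the vertex groups. A \emph{move} replaces an element $\alpha_e(z)$ by $\omega_e(z)$. Let $\sim$ be the equivalence relation on $X$ generated by moves.

A word $e_1x_1\cdots e_lx_l$, where $e_1\cdots e_l$ is a closed path with $l\geq1$ and $x_i\in G_{\tau e_i}$, is \emph{cyclically reduced} if $x_i\notin\omega_{e_i}(G_{e_i})$ whenever $e_{i+1}=\bar e_i$. Indices are read modulo $l$. These words represent exactly the hyperbolic conjugacy classes. The next lemma is the standard conjugacy criterion.

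\begin{lem}\label{lem:conj}
Consider a graph of abelian groups.
\begin{enumerate}
\item Two elements $x,y\in X$ are conjugate if and only if $x\sim y$.
\item Two cyclically reduced words represent the same conjugacy class if and only if, after a cyclic permutation, they have the form $e_1x_1\cdots e_lx_l$ and $e_1y_1\cdots e_ly_l$, and there are $z_i\in G_{e_i}$ with
\begin{equation}\label{eq:linear}
y_i-x_i=\alpha_{e_{i+1}}(z_{i+1})-\omega_{e_i}(z_i)\quad\text{for all }i.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
For (1), an element fixing two vertices of the Bass--Serre tree fixes the segment between them, and conjugation within a vertex group is trivial. For (2), a conjugator carries one axis to the other, which gives the cyclic permutation. The normal form theorem then gives (\ref{eq:linear}). The converses follow from the relations $\alpha_e(z)e=e\,\omega_e(z)$.
\end{proof}

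\subsection{Saturated families}

Now let $G$ be the fundamental group of a graph of free abelian groups. A \emph{saturated family} is a choice of finite-index subgroups $N_v<G_v$ such that, for each oriented edge $e$,
\[N_e:=\alpha_e^{-1}(N_{\iota e})=\omega_e^{-1}(N_{\tau e})\quad\text{and}\quad \alpha_e(N_e)\text{ is a direct summand of }N_{\iota e}.\]
This is modelled on the primitive tubular groups of \cite{HWW}.

For such a family we have $\alpha_e^{-1}(kN_{\iota e})=kN_e$ for all $k\geq1$. So the groups $G_v/kN_v$ and $G_e/kN_e$ form a graph of finite abelian groups. Its fundamental group $G[k]$ is a virtually free quotient of $G$, and is conjugacy separable by \cite{Dyer}. Every finite quotient of $G$ of exponent $k$ factors through $G[k]$.

Let $\sim_k$ be the equivalence relation on $X$ generated by moves and by adding elements of the groups $kN_v$. By Lemma \ref{lem:conj}, $x\sim_ky$ if and only if $x$ and $y$ are conjugate in $G[k]$. Write $x\approx y$ if $x\sim_ky$ for all $k$. Thus $x\approx y$ means that $x$ and $y$ are conjugate in every finite quotient of $G$.

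The commutator argument below is that of \cite{Shirvani} and \cite[Proposition 3.2]{LS}.

\begin{lem}\label{lem:saturated}
If there is a saturated family, then $G$ is residually finite. The converse holds if the graph of groups is reduced and has no strictly ascending loop.
\end{lem}
\begin{proof}
Every subgroup $E<G_v$ is the intersection of the groups $E+kN_v$. Hence, for suitable $k$, a given nonzero element of $X$ survives in $G[k]$, and a given cyclically reduced word stays cyclically reduced. This proves the first claim.

For the converse, let $x\in G_{\iota e}-\alpha_e(G_e)$. The hypotheses imply that $\omega_e$ is not onto either. So the stabilizers of the two ends of a lift of $e$ generate a proper amalgam, and there is $y$ in the second stabilizer with $[x,y]\neq1$. Choose a finite-index normal subgroup $R\triangleleft G$ that avoids $[x,y]$. As $y$ centralizes the edge stabilizer, $x\notin\alpha_e(G_e)R$.

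Do this for every $e$ and for a representative $x$ of each nonzero torsion element of $G_{\iota e}/\alpha_e(G_e)$. Let $R$ be the intersection of the finitely many subgroups obtained, and put $N_v=R\cap G_v$. Normality gives $\alpha_e^{-1}(N_{\iota e})=\omega_e^{-1}(N_{\tau e})$. The group $N_{\iota e}/\alpha_e(N_e)$ embeds in $G_{\iota e}/\alpha_e(G_e)$, and its image is torsion-free by the choice of $R$.
\end{proof}

\subsection{Orbits of subgroups of $\GL_2(\Z)$}

The \emph{congruence topology} on a lattice $L\cong\Z^n$ has the cosets of the subgroups $kL$ as a basis. The \emph{content} of $x\in L$ is the greatest common divisor of its coordinates. We call $x$ \emph{primitive} if its content is $1$, and \emph{primitive modulo $k$} if its content is coprime to $k$.

Let $\CS{k}$ be the kernel of the surjection $\SL_2(\Z)\to\SL_2(\Z/k)$. We use two elementary facts. A vector of $\Z^2$ that is primitive modulo $k$ is congruent modulo $k$ to a primitive vector. Two primitive vectors are congruent modulo $M$ if and only if they lie in the same $\CS{M}$-orbit.

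The \emph{congruence closure} of $H<\GL_2(\Z)$ is $H^*=\bigcap_kH\cdot\CS{k}$. Finite groups count as virtually cyclic.

\begin{lem}\label{lem:nonelem}
Let $H<\GL_2(\Z)$ be finitely generated and not virtually cyclic, and let $0\neq x\in\Z^2$.
\begin{enumerate}
\item $H^*$ contains $\CS{M}$ for some $M$, and $H^*x$ is the closure of $Hx$.
\item If $H$ has finite index, then such an $M$ can be computed from generators of $H$.
\item If $H$ has infinite index, then $H^*x$ consists of infinitely many $H$-orbits.
\end{enumerate}
\end{lem}
\begin{proof}
The group $H\cap\SL_2(\Z)$ contains a non-abelian free group, so it is Zariski dense in $\SL_2$. By strong approximation \cite{MVW} its closure in $\SL_2(\widehat\Z)$ is open. This gives $M$, and we may take $M\geq3$. By the facts above, $H^*x$ is closed. Since $Hx$ is dense in $H^*x$, we get (1).

For (2), take any $M$ such that $H$ contains all conjugates of $\left(\begin{smallmatrix}1&M\\0&1\end{smallmatrix}\right)$. By Wohlfahrt's theorem \cite{Wohlfahrt}, a congruence subgroup containing these conjugates contains $\CS{M}$.

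For (3), $K=H\cap\CS{M}$ is a finitely generated Fuchsian group of infinite covolume. So some open interval of the boundary circle meets each $K$-orbit at most once. The directions of the vectors in $\CS{M}x$ are dense in the circle, so these vectors lie in infinitely many $K$-orbits. Finally, $K$ has finite index in $H$.
\end{proof}

The next lemma is a variant of Schinzel's local-global principle for binary recurrences \cite{Schinzel}.

\begin{lem}\label{lem:cyclic}
Let $H<\GL_2(\Z)$ be virtually cyclic, let $a,b\in\Z^2$ be primitive, and let $M\geq1$. There is $k$ with the following property. If $ha\equiv\lambda b\pmod k$ with $h\in H$ and $\lambda\in\Z$, then there is $\epsilon=\pm1$ with $\lambda\equiv\epsilon\pmod M$ and $\epsilon b\in Ha$.
\end{lem}
\begin{proof}
Suppose that $ha=\lambda b$ in $\widehat\Z^2$, where $\lambda\in\widehat\Z$ and $h$ lies in the closure of $H$ in $\GL_2(\widehat\Z)$. By compactness it suffices to show that $\lambda=\pm1$ and $\lambda b\in Ha$.

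Choose a finite-index subgroup $\langle B\rangle<H$, where $B\in\SL_2(\Z)$ has trace at least $2$. Then $h=h_0B^\nu$ with $h_0\in H$ and $\nu\in\widehat\Z$, and $B^\nu a=\lambda c$ for $c=h_0^{-1}b$. We claim that $B^\nu a\in\langle B\rangle a$. It then follows that $\lambda b\in Ha$ is a primitive integer vector, so $\lambda=\pm1$. The claim is clear if $Ba=a$, so assume $Ba\neq a$. We show that $\nu\in\Z$, using $\Q\cap\widehat\Z=\Z$.

If $B$ is unipotent, choose coordinates with $B(x_1,x_2)=(x_1+\beta x_2,x_2)$. Then $\beta a_2\neq0$. From $a_2=\lambda c_2$ we get $\lambda\in\Z$, and from $\nu\beta a_2=\lambda c_1-a_1$ we get $\nu\in\Z$.

Otherwise $B$ has eigenvalues $u^{\pm1}$, which are units in the ring of integers $\mathcal O$ of a real quadratic field. Choose nonzero linear forms $f,f'$ over $\mathcal O$ with $fB=uf$ and $f'B=u^{-1}f'$. Neither vanishes on a nonzero rational vector. Applying them to $B^\nu a=\lambda c$ and eliminating $\lambda$ gives
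\[u^{2\nu}=\frac{f'(a)f(c)}{f(a)f'(c)}\quad\text{in }\widehat{\mathcal O}\otimes\Q.\]
The left side is a unit of $\widehat{\mathcal O}$, so the right side lies in $\mathcal O^\times$. By Chevalley's theorem \cite{Chevalley}, the profinite completion of $\mathcal O^\times\cong\Z/2\times\Z$ embeds in $\widehat{\mathcal O}^\times$. So a nonzero integer multiple of $\nu$ is an integer, and hence $\nu\in\Z$.
\end{proof}

\section{Reduction to elliptic elements}\label{sec:elliptic}

In this section we show that only elliptic elements can obstruct conjugacy separability, and we deduce Theorem \ref{thm:main}(1).

\begin{prop}\label{prop:reduction}
Suppose that there is a saturated family. Then the conjugacy class of every hyperbolic element is closed in the profinite topology. Consequently, $G$ is conjugacy separable if and only if the relations $\sim$ and $\approx$ coincide.
\end{prop}
\begin{proof}
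Let $g$ be hyperbolic and let $h$ not be conjugate to $g$. It suffices to make them non-conjugate in some $G[k]$. Represent $g$, and also $h$ if it is hyperbolic, by a cyclically reduced word. For sufficiently divisible $k$ these words stay cyclically reduced in $G[k]$. If $h$ is elliptic, we are done.

Otherwise, consider each cyclic permutation of the word for $h$ that has the same edges as the word for $g$. The right-hand sides of (\ref{eq:linear}) form a subgroup $I<\bigoplus_iG_{\tau e_i}$, and the vector $(y_i-x_i)_i$ is not in $I$. For sufficiently divisible $k$ it is not in $I+\bigoplus_ikN_{\tau e_i}$ either. There are finitely many cyclic permutations, so one $k$ works for all of them. Now apply Lemma \ref{lem:conj}(2) to $G[k]$.
\end{proof}

\begin{lem}\label{lem:finite}
Suppose that there is a saturated family. Then every finite $\sim$-class is a $\approx$-class.
\end{lem}
\begin{proof}
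Let $C$ be a finite $\sim$-class and let $y\in X-C$. Let $C_k$ be the union of the cosets $c+kN_v$, for $c\in C\cap G_v$. Choose $k$ so that $y\notin C_k$, and so that an element $c\in C$ lies in $\alpha_e(G_e)+kN_{\iota e}$ only if it lies in $\alpha_e(G_e)$.

If $\alpha_e(z)\in c+kN_{\iota e}$ with $c\in C$, then $c=\alpha_e(z_0)$ with $z-z_0\in kN_e$. Hence $\omega_e(z)\in\omega_e(z_0)+kN_{\tau e}\subset C_k$. So $C_k$ is a union of $\sim_k$-classes, and it does not contain $y$.
\end{proof}

\begin{thm}\label{thm:undistorted}
Let $G$ be residually finite and split as a graph of free abelian groups with undistorted vertex groups. Then every finitely generated subgroup of $G$ is conjugacy separable.
\end{thm}
\begin{proof}
A finitely generated subgroup acts cocompactly on an invariant subtree of the Bass--Serre tree, and its stabilizers are free abelian and undistorted. So it suffices to treat $G$. We may assume that the splitting is reduced.

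The stable word length $\lim_j|x^j|/j$ is invariant under conjugation, and on each vertex group it is bounded below by a positive multiple of a norm. So every $\sim$-class is finite. If $e$ is a loop and $\alpha_e$ is onto, then the injective endomorphism $\omega_e\alpha_e^{-1}$ has finite orbits, so it is onto. Thus there is no strictly ascending loop. Now apply Lemma \ref{lem:saturated}, Proposition \ref{prop:reduction} and Lemma \ref{lem:finite}.
\end{proof}

The theorem applies to residually finite CAT(0) graphs of free abelian groups, by the flat torus theorem. In particular it applies to coherent right-angled Artin groups, which split as trees of free abelian groups \cite{Droms}.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $G$ be residually finite. Free products of conjugacy separable groups are conjugacy separable \cite{Stebe}, so we may assume that every edge group is infinite cyclic.

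Suppose first that there is no strictly ascending loop, and take a saturated family. For $0\neq x\in G_v$, let $c(x)$ be the positive rational number for which $x/c(x)$ is a primitive vector of $N_v$. Moves preserve $c$, because the groups $\alpha_e(N_e)$ are direct summands. Each edge image has at most two elements with a given value of $c$. So all $\sim$-classes are finite, and we conclude as above.

Now suppose that there is a strictly ascending loop at $v$. It gives a subgroup $B=\langle a,t\mid tat^{-1}=a^m\rangle$, with $G_v=\langle a\rangle$ and $|m|>1$. If $G=B$, then we use \cite{Sokolov05}. Otherwise there is another edge $f$ at $v$, say with edge image $\langle a^r\rangle$. Choose $j$ so that $c=t^{-j}a^rt^j\notin G_v$. The element $a^r$ is both a power and a conjugate of $c$, so $\langle c\rangle$ and $\langle a^r\rangle$ have the same image in every finite quotient.

If $f$ is not a loop, take $b\in G_{\tau f}-\omega_f(G_f)$. If $f$ is a loop, take $b=scs^{-1}$, where $s$ is its stable letter and $sa^rs^{-1}\in G_v$. In both cases $b$ and $c$ commute in every finite quotient. But $[b,c]\neq1$, by normal forms in the corresponding amalgam or HNN extension of $B$. This contradicts residual finiteness.
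\end{proof}

\section{Edge groups of rank two}\label{sec:two}

The goal of this section is Theorem \ref{thm:main}(2). Throughout, the edge groups have rank at most $2$ and $(N_v)$ is a saturated family. We begin by reducing to the case where the edge images are direct summands.

Choose $D\geq1$ with $DG_v<N_v$ for all $v$. Define a finite, possibly disconnected, graph of groups $L$ as follows. Its vertices are the pairs $s=(v,c)$ with $c\in G_v/N_v$, and $L_s=N_v$. Its edges are the pairs $(e,d)$ with $d\in G_e/N_e$. The edge $(e,d)$ has group $N_e$, and it joins the vertices given by the cosets that contain $\alpha_e(d)$ and $\omega_e(d)$. The edge maps are restrictions of those of $G$.

The edge images of $L$ are direct summands. We define $\sim$, $\sim_k$ and $\approx$ for $L$ using the family $(L_s)$ itself. Send $x\in G_v$ to $Dx\in L_{(v,x+N_v)}$. This map is injective. Let $Y$ be its image, and let $P$ be the set of primitive vectors of the groups $L_s$ that have a positive multiple in $Y$.

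\begin{lem}\label{lem:unfold}
If $x\in P$, $y$ is primitive and $x\sim_Dy$, then $y\in P$. The group $G$ is conjugacy separable if and only if $\sim$ and $\approx$ agree on $P$.
\end{lem}
\begin{proof}
Suppose that $Dx=\alpha_e(z)$ lies in the image of the edge $(e,d)$. Take $z_0\in d$. Then $x-\alpha_e(z_0)\in N_{\iota e}$, and $D$ times this element lies in the direct summand $\alpha_e(N_e)$. So $x=\alpha_e(z_1)$ with $z_1\in d$ and $Dz_1=z$. Thus the moves of $L$ that start in $Y$ are exactly the images of the moves of $G$. Adding $kN_v$ in $G$ corresponds to adding $DkL_s$ in $L$. Hence $Y$ is a union of $\sim_D$-classes, which gives the first claim. Moreover, by Proposition \ref{prop:reduction}, $G$ is conjugacy separable if and only if $\sim$ and $\approx$ agree on $Y$.

Moves in $L$ preserve content, and $\sim_k$ preserves the greatest common divisor of the content with $k$. So $\approx$ preserves content. On zero vectors, both $\sim$ and $\approx$ just record the component of the graph. Finally, for $j\geq1$, we have $jx\sim jy$ if and only if $x\sim y$, and $jx\sim_{jk}jy$ if and only if $x\sim_ky$.
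\end{proof}

From now on we work in $L$. A \emph{plane} is an edge image of rank two. Each edge of rank two gives an isomorphism between planes, and we call composites of these isomorphisms \emph{transitions}. A \emph{cylinder} is an equivalence class of planes joined by transitions. The transitions from a plane $E$ to itself form a finitely generated group $H_E<\GL(E)\cong\GL_2(\Z)$. We call the cylinder of $E$
\begin{itemize}
\item \emph{small} if $H_E$ is virtually cyclic;
\item \emph{large} if $H_E$ has finite index;
\item \emph{thin} otherwise.
\end{itemize}
A cylinder is \emph{relevant} if one of its planes meets $P$.

A primitive vector is \emph{special} if it generates an edge image of rank one, or the intersection of two distinct planes. The set $S$ of special vectors is finite. A sequence of moves on primitive vectors can use an edge of rank one, or switch between two planes at the same vertex, only at a special vector.

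\begin{lem}\label{lem:thin}
If some thin cylinder is relevant, then $G$ is not conjugacy separable.
\end{lem}
\begin{proof}
Let $E$ be a plane of that cylinder, and let $x\in E\cap P$. By Lemma \ref{lem:nonelem}, the set $H_E^*x$ lies in the $\approx$-class of $x$, hence in $P$, and it consists of infinitely many $H_E$-orbits. Only finitely many of these orbits are carried by a transition to a set containing a special vector. Each of the other orbits is the intersection of $E$ with a $\sim$-class. So $\sim$ and $\approx$ differ on $P$.
\end{proof}

Suppose that no thin cylinder is relevant. Let $D$ divide $k$. If a vector of a plane $E$ is $\sim_k$-equivalent to an element of $P$, then it is primitive modulo $k$. So it is congruent modulo $k$ to a primitive vector of $E$, and that vector lies in $P$. Hence the edges of thin cylinders play no role in $\sim$ or $\approx$ on $P$. \emph{We delete these edges}, so that every cylinder is small or large.

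Fix $M\geq3$ with $\CS{M}<H_E^*$ for every plane $E$ of a large cylinder. Let $S'$ be a finite set of primitive vectors with $S\subset S'=-S'$. Let $\doteq$ be the equivalence relation on the finite set $S'\times(\Z/M)^\times$ generated by the following steps.
\begin{enumerate}[label=(R\arabic*)]
\item $(a,\lambda)\doteq(b,\epsilon\lambda)$ if $\epsilon=\pm1$ and $a\sim\epsilon b$.
\item $(a,\lambda)\doteq(b,\mu)$ if there is a transition $h\colon E\to E'$ of a large cylinder with $a\in E$, $b\in E'$ and $\lambda h(a)\equiv\mu b\pmod M$.
\end{enumerate}
The pair $(a,\lambda)$ stands for the vector $\lambda a$. The scalars are needed because a vector can enter a line modulo $k$ at any unit multiple of its generator. Note that
\begin{equation}\label{eq:R1}
\text{steps (R1) lead from $(x,1)$ only to pairs $(a,\epsilon)$ with $\epsilon=\pm1$ and $x\sim\epsilon a$.}
\end{equation}

\begin{prop}\label{prop:finitemodel}
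For $x,y\in S'$, we have $x\approx y$ if and only if $(x,1)\doteq(y,1)$.
\end{prop}
\begin{proof}
Suppose that $x\approx y$. Choose $m\geq1$ that kills the torsion of $L_s/(E+E')$ for all edge images $E,E'$ at a common vertex $s$. Then for every $k$,
\begin{equation}\label{eq:intersect}
(E+mkL_s)\cap(E'+mkL_s)\subset(E\cap E')+kL_s.
\end{equation}
Indeed, let $a+mkw=a'+mkw'$ with $a\in E$ and $a'\in E'$. Then $w'-w$ is torsion modulo $E+E'$, so $m(w'-w)=b-b'$ with $b\in E$ and $b'\in E'$. Hence $a-kb=a'-kb'\in E\cap E'$.

Choose a multiple $k$ of $M$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Distinct elements of $S'$ are not congruent modulo $k$. An element of $S'$ lies in an edge image modulo $k$ only if it lies in that edge image.
\item Let $h\colon E\to E'$ be a transition of a small cylinder, and let $a\in S'\cap E$ and $b\in S'\cap E'$. If $h(a)\equiv\lambda b\pmod k$, then there is $\epsilon=\pm1$ with $\lambda\equiv\epsilon\pmod M$ and $a\sim\epsilon b$.
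\end{enumerate}
To get (b), fix one transition $h_0\colon E\to E'$ and apply Lemma \ref{lem:cyclic} to $H_{E'}$, $h_0(a)$ and $b$. There are finitely many choices of $E,E',a,b$.

Since $x\sim_{mk}y$, there are a path $e_1\cdots e_l$ and vectors $x=z_0,z_1,\dots,z_l=y$ such that, modulo $mk$, the move along $e_i$ takes $z_{i-1}$ to $z_i$. Each $z_i$ is primitive modulo $k$. If $l=0$ then $x=y$ by (a), so let $l\geq1$.

Call $i$ a \emph{break} if $i\in\{0,l\}$, or if the terminal image of $e_i$ and the initial image of $e_{i+1}$ are not one and the same plane. At a break with $0<i<l$, these two images intersect in rank at most one. By (\ref{eq:intersect}), $z_i$ lies in the intersection modulo $k$. So the intersection is nonzero, and
\[z_i\equiv\lambda_ia_i\pmod k\quad\text{with }a_i\in S\text{ and }\lambda_i\text{ coprime to }k.\]
Put $a_0=x$, $a_l=y$ and $\lambda_0=\lambda_l=1$.

Between consecutive breaks $i<j$, the path is either one edge of rank one or a sequence of edges that defines a transition. Let $h\colon E\to E'$ be the resulting isomorphism. By (a) we have $a_i\in E$ and $a_j\in E'$, and so
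\[\lambda_ih(a_i)\equiv\lambda_ja_j\pmod k.\]
In rank one, $h(a_i)=\pm a_j$, and this is a step (R1) from $(a_i,\lambda_i)$ to $(a_j,\lambda_j)$. For a small cylinder it is a step (R1) by (b). For a large cylinder it is a step (R2). Hence $(x,1)\doteq(y,1)$.

Conversely, take a sequence of steps from $(x,1)$ to $(y,1)$. If all of them are of type (R1), then $x\sim y$, by (\ref{eq:R1}) and because $M\geq3$. Otherwise fix any multiple $k$ of $M$. A \emph{lift} of $(a,\lambda)$ is a vector $\tilde\lambda a$, where $\tilde\lambda\in\Z$ is coprime to $k$ and $\tilde\lambda\equiv\lambda\pmod M$.

In a step (R1), each lift of one pair is $\sim$-equivalent to some lift of the other. In a step (R2), \emph{any} two lifts $\tilde\lambda a$ and $\tilde\mu b$ are $\sim_k$-equivalent. Indeed, $\tilde\lambda h(a)$ and $\tilde\mu b$ are primitive modulo $k$ and congruent modulo $M$. So modulo $k$ they differ by an element of $\CS{M}<H_{E'}^*$, and hence by an element of $H_{E'}$.

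Now follow lifts forwards from $x$ and backwards from $y$ until they meet at the last step of type (R2). This gives $x\sim_ky$.
\end{proof}

If $E$ belongs to a large cylinder, then $H_E$ has finitely many orbits on the primitive vectors of $E$. Let $S_0$ consist of $S$ together with representatives of all these orbits and their negatives.

\begin{thm}\label{thm:two}
The group $G$ is conjugacy separable if and only if
\begin{enumerate}
\item no thin cylinder is relevant; and
\item for $S'=S_0$ and all $x,y\in S_0\cap P$, if $(x,1)\doteq(y,1)$ then $x\sim y$.
\end{enumerate}
In particular, $G$ is conjugacy separable if every cylinder is small.
\end{thm}
\begin{proof}
Necessity follows from Lemmas \ref{lem:unfold} and \ref{lem:thin} and Proposition \ref{prop:finitemodel}. Conversely, assume (1) and (2), and suppose that $x,y\in P$ satisfy $x\approx y$ but $x\not\sim y$. Apply Proposition \ref{prop:finitemodel} with $S'=S_0\cup\{\pm x,\pm y\}$. By (\ref{eq:R1}), a sequence of steps from $(x,1)$ to $(y,1)$ must contain a step (R2). Looking at the first and last such steps, we see that $x$ and $y$ are each $\sim$-equivalent to a vector in a plane of a large cylinder. So $x\sim x_0$ and $y\sim y_0$ with $x_0,y_0\in S_0\cap P$. Then $x_0\approx y_0$, and Proposition \ref{prop:finitemodel} and (2) give $x_0\sim y_0$, a contradiction.

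If every cylinder is small, there are no steps (R2), so (2) holds by (\ref{eq:R1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
A saturated family exists by Lemma \ref{lem:saturated}, and we find one by enumeration. We then compute $L$, the special vectors, and generators of each $H_E$. The type of a cylinder can be decided by Stallings foldings in a free subgroup of finite index in $\GL_2(\Z)$. Whether a primitive vector lies in $P$ depends only on its class modulo $D$, so relevance is a finite check. Lemma \ref{lem:nonelem}(2) provides $M$, and coset representatives provide $S_0$.

The relation $\sim$ on $S_0$ is generated by moves of rank one and by the relation of differing by a transition. The latter is decidable, because the orbit problem is solvable for finitely generated subgroups of $\GL_2(\Z)$ \cite{BMV}. Steps (R2) are found by computing in $\GL_2(\Z/M)$. So both conditions of Theorem \ref{thm:two} can be checked.
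\end{proof}

\section{Edge groups of rank three}\label{sec:three}

We now prove Theorem \ref{thm:main}(3). In rank two, the primitive vectors can pass between planes at only finitely many points. In rank three two edge images can each meet infinitely many orbits, and we use this to carry out arithmetic.

A \emph{rule} is a quadruple of integers $\pi=(m,r;m',r')$ with $mm'\neq0$. It relates $mj+r$ to $m'j+r'$ for every $j\in\Z$. A \emph{link} $(r,r')$ relates the two integers $r$ and $r'$. For a finite set $\Sigma$ of rules and links, let $\simeq$ be the equivalence relation on $\Z$ that they generate.

We define a graph of groups with fundamental group $G_\Sigma$. There is a base vertex with group $B=\Z^2$. For each link $(r,r')$ there is a loop at this vertex, with edge group $\Z$, that identifies $(r,1)$ with $(r',1)$. For each rule $\pi$ there is a vertex with group $V_\pi=\Z^3$. It carries a loop given by the automorphism
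\[\theta_\pi(u,u',z)=(u-mz,\,u'+m'z,\,z),\]
and it is joined to the base vertex by two edges with group $B$, given by the embeddings
\[\beta_\pi(x,z)=(x-rz,\,0,\,z),\qquad\beta'_\pi(x,z)=(0,\,x-r'z,\,z).\]

All edge images are direct summands, so the vertex groups themselves form a saturated family. In particular $G_\Sigma$ is residually finite. Collapsing edges keeps the edge images direct summands, so the reduced form has no strictly ascending loop.

The \emph{level} of an element is its last coordinate $z$. It is preserved by $\sim$, and modulo $k$ by $\sim_k$, so it is preserved by $\approx$.

\begin{lem}\label{lem:levelone}
We have $(x,1)\sim(x',1)$ if and only if $x\simeq x'$.
\end{lem}
\begin{proof}
The vector $\theta_\pi^j\beta_\pi(x,1)=(x-r-jm,\,jm',\,1)$ lies in $\beta_\pi(B)$ only when $j=0$. It lies in $\beta'_\pi(B)$ exactly when $x=mj+r$, and then it equals $\beta'_\pi(m'j+r',1)$. The case of $\beta'_\pi$ is symmetric. So a visit to $V_\pi$ either does nothing or applies the rule $\pi$. The loops at the base vertex apply the links.
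\end{proof}

Call an element of level $z\neq0$ \emph{active} if it is $\sim$-equivalent to $(zx,z)\in B$ for some $x\in\Z$. All other elements are \emph{inactive}.

\begin{lem}\label{lem:inactive}
The $\sim$-class of an inactive element $w$ is a $\approx$-class.
\end{lem}
\begin{proof}
On level $0$ the maps $\theta_\pi$ act trivially, so $\sim$-classes are finite and Lemma \ref{lem:finite} applies. Let $w$ have level $z\neq0$, and let $\mu$ be the product of the numbers $|mm'|$ over all rules. Each $\theta_\pi$-orbit is a coset of a cyclic subgroup of $V_\pi$, so it is closed in the congruence topology.

Suppose first that $w=(u,u',z)\in V_\pi$ with $mz\nmid u$ and $m'z\nmid u'$. If $\mu z$ divides $k$, then the $\theta_\pi$-invariant set $\langle\theta_\pi\rangle w+kV_\pi$ misses $\beta_\pi(B)$ and $\beta'_\pi(B)$. So it contains the $\sim_k$-class of $w$. Intersecting over $k$ shows that the $\approx$-class of $w$ is $\langle\theta_\pi\rangle w$.

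In all other cases $w$ is equivalent to an element of $B$, so we may assume that $w=(x,z)$ with $z\nmid x$. Let $k$ be a positive multiple of $z$. Working modulo $\mu k$, put
\[W_B=\{(x+kt,z)\mid t\in\Z\},\qquad W=W_B\cup\bigcup_\pi\big(\langle\theta_\pi\rangle\beta_\pi(W_B)\cup\langle\theta_\pi\rangle\beta'_\pi(W_B)\big).\]
We claim that $W$ is closed under moves modulo $\mu k$. No link applies to an element of $W_B$, because its first coordinate is nonzero modulo $z$. Next consider
\[\theta_\pi^j\beta_\pi(x+kt,z)=(x+kt-rz-jmz,\ jm'z,\ z).\]
Its first coordinate is nonzero modulo $z$, so it is not in the image of $\beta'_\pi$. If it is in the image of $\beta_\pi$, then $\mu k$ divides $jm'z$. In that case $k$ divides $jz$, and the vector lies in $\beta_\pi(W_B)$. The case of $\beta'_\pi$ is symmetric, which proves the claim.

So if $w'\approx w$, then $w'$ lies in $W$ for every such $k$. If $w'\in B$, this gives $w'=w$. If $w'\in V_\pi$, then $w'$ lies in the closure of $\langle\theta_\pi\rangle\beta_\pi(w)\cup\langle\theta_\pi\rangle\beta'_\pi(w)$. That set is closed, so $w'\sim w$.
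\end{proof}

\begin{prop}\label{prop:oneclass}
Suppose that $\Sigma$ contains the rules $(1,0;3,1)$ and $(1,0;3,2)$. Then $G_\Sigma$ is conjugacy separable if and only if $\simeq$ has a single class.
\end{prop}
\begin{proof}
Suppose that $\simeq$ has a single class. Multiplying moves by $z$, we see that all active elements of level $z$ are $\sim$-equivalent. With Lemma \ref{lem:inactive}, this shows that $\sim$ and $\approx$ coincide, and Proposition \ref{prop:reduction} applies.

For the converse, by Lemma \ref{lem:levelone} it suffices to show that all the elements $(x,1)$ are $\approx$-equivalent. Fix $k=3^ak'$ with $3\nmid k'$, and let $\simeq_k$ be generated by $\simeq$ and congruence modulo $k$. Applying $j\mapsto3j+1$ a total of $a$ times to $x$ and to $x+k'$ gives integers that are congruent modulo $k$. So $\simeq_k$ contains congruence modulo $k'$. Every integer is congruent modulo $k'$ to some $3j+1$, and $3j+1\simeq j\simeq3j+2$. Hence $x\simeq_kx+1$ for all $x$, and so $(x,1)\sim_k(x+1,1)$.
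\end{proof}

A \emph{Fractran program} \cite{Conway} is a finite list of positive fractions $p/q$ in lowest terms. It replaces an integer $y$ by $f(y)=yp/q$, where $p/q$ is the first fraction with $q\mid y$, and it halts if there is no such fraction. Endrullis, Grabmayer and Hendriks \cite[Theorem 2.2]{EGH} proved that deciding whether a program halts on every positive integer is $\Pi^0_2$-complete. The sign of $y$ does not affect the computation.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
A finitely presented group is conjugacy separable if and only if every pair of words admits either a conjugator or a finite quotient that separates their classes. This is a $\Pi^0_2$ condition.

For hardness, take a Fractran program and let $Q$ be the product of its denominators. Which fraction applies to $y$, if any, depends only on $y$ modulo $Q$. Let $\Sigma$ consist of:
\begin{itemize}
\item the rules $(1,0;3,1)$ and $(1,0;3,2)$, and the link $(-1,0)$;
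\item for each $0\leq r<Q$ on which the program uses a fraction $p/q$, the rule $(3Q,3r;\,3Qp/q,\,3rp/q)$, which relates $3y$ to $3f(y)$ for all $y\equiv r\pmod Q$;
\item for each $0\leq r<Q$ on which no fraction applies, the rule $(3Q,3r;\,3Q,\,3r+3Q)$ and the link $(3r,0)$.
\end{itemize}

Starting from $x\in\Z$, apply $x\mapsto\lfloor x/3\rfloor$ until the result is $-1$ or a multiple of $3$. This process terminates; call the result $\kappa(x)$. Then $x\simeq\kappa(x)$, and the first two rules preserve $\kappa$.

If the program halts on every positive integer, then $3y\simeq0$ for all $y\in\Z$, so $\simeq$ has a single class. Otherwise, consider the set of $x$ such that $\kappa(x)=3y$ for some $y\neq0$ on which the program runs forever. This set is non-empty, does not contain $0$, and is preserved by every rule and link. So $\simeq$ has at least two classes.

By Proposition \ref{prop:oneclass}, $G_\Sigma$ is conjugacy separable if and only if the program halts on every positive integer.
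\end{proof}

\section{Higher-rank GBS groups}\label{sec:gbs}

Let $G$ be a rank $n$ GBS group with a reduced splitting. By \cite[Theorem 3.1 and Proposition 2.4]{LS}, if $G$ is residually finite and is not an ascending HNN extension of $\Z^n$, then it has a normal subgroup $A\cong\Z^n$ that acts trivially on the Bass--Serre tree.

Given such an $A$ and an elliptic element $g$, let $C(g)=\{h\in G\mid hgh^{-1}\in gA\}$, and let $H_g<\GL(A)$ be the image of its conjugation action on $A$. The quotient $C(g)/A$ is a centralizer in the finitely generated virtually free group $G/A$, so $H_g$ is finitely generated.

The coset $gA$ lies in a vertex stabilizer. If $g^D\in A$, then $y\mapsto\frac1Dy^D$ identifies $gA$ with a coset of $A$ in $A\otimes\Q$. Under this identification, the set of conjugates of $g$ in $gA$ is the orbit of $g$ under the linear action of $H_g$. Up to conjugacy there are only finitely many such cosets.

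\begin{thm}\label{thm:gbs}
A rank $n$ GBS group $G$ is conjugacy separable if and only if either
\begin{itemize}
\item $G$ is an ascending HNN extension of $\Z^n$; or
\item $G$ has a normal subgroup $A\cong\Z^n$ acting trivially on the Bass--Serre tree, and for every elliptic $g$ the orbit $H_g\cdot g$ is closed in the congruence topology of $gA$.
\end{itemize}
\end{thm}
\begin{proof}
Ascending HNN extensions of $\Z^n$ are conjugacy separable by \cite{Sokolov05}. So we may assume that a subgroup $A$ as above exists. Taking $N_v=A$ for every $v$ gives a saturated family, with $G[k]=G/kA$.

Let $g$ and $g'$ be elliptic. If they are conjugate in $G/A$, then after conjugating we may assume that $g'\in gA$. Any element that conjugates $g$ to $g'$ modulo $kA$ then lies in $C(g)$. So $g$ and $g'$ are conjugate in every $G/kA$ exactly when $g'$ lies in the closure of $H_g\cdot g$. They are conjugate in $G$ exactly when $g'\in H_g\cdot g$. The theorem follows from Proposition \ref{prop:reduction}.
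\end{proof}

If $G=\Z^n\rtimes F$ with $F$ free of finite rank, then the elliptic elements are those of $\Z^n$. In this case the condition says that the \emph{monodromy group}, the image of $F$ in $\GL_n(\Z)$, has closed orbits on $\Z^n$.

\begin{cor}\label{cor:n=2}
Let $n=2$, and suppose that $G$ has a normal subgroup $A$ as above. Then $G$ is conjugacy separable if and only if, for every elliptic $g$, either $H_g$ is virtually cyclic, or $H_g$ has finite index in $\GL_2(\Z)$ and has the same orbits on $gA$ as $H_g^*$.
\end{cor}
\begin{proof}
Multiplication by $D$ identifies $gA$ with an open and closed subset of $A$. A virtually cyclic group has closed orbits: content is constant on the closure of an orbit, and we can apply Lemma \ref{lem:cyclic} with $\lambda=1$ and $M=3$. The other cases are covered by Lemma \ref{lem:nonelem}.
\end{proof}

The next proof uses Mihailova's fibre products, as in \cite{BMV}.

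\begin{prop}\label{prop:four}
For each $n\geq4$, there is no algorithm that decides whether a group $\Z^n\rtimes F$ is conjugacy separable.
\end{prop}
\begin{proof}
Adding a trivial summand to the action, we may assume that $n=4$. Bridson \cite{Bridson} constructed a recursive sequence of finite presentations of groups $Q_i$, none of which has a nontrivial finite quotient, for which it is undecidable whether $Q_i=1$.

Write $Q=Q_i$ as $K/R$, where $K=\CS{M}$ is free of large enough rank. Let
\[H=\{(h_1,h_2)\in K\times K\mid h_1R=h_2R\}<\GL_4(\Z).\]
It is generated by the pairs $(f,f)$ and $(r,1)$, where $f$ runs over a basis of $K$ and $r$ over the relators. Let $G=\Z^4\rtimes F$, where $F$ is free on these generators.

If $Q=1$, then $H=K\times K$. Its orbits are closed, so $G$ is conjugacy separable.

Conversely, suppose that $G$ is conjugacy separable. As $Q$ has no nontrivial finite quotient, $R$ maps onto every finite quotient of $K$. Since $R\times R<H$, the closed orbit $H(x,x)$ equals $Kx\times Kx$, where $x=(1,0)$. So $K\times K=H(U\times U)$, where $U$ is the cyclic stabilizer of $x$ in $K$. It follows that $U$ maps onto $Q$. Then $Q$ is cyclic, and hence trivial.
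\end{proof}

The following examples illustrate the criterion.

\begin{exmp}
Let $F$ be generated by $\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$. It is free of rank two and has infinite index in $\SL_2(\Z)$. The group $\Z^2\rtimes F$ is subgroup separable by \cite[Theorem 4.2]{LS}, but it is not conjugacy separable by Corollary \ref{cor:n=2}.
\end{exmp}

\begin{exmp}
Let $F$ be the free group on $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. It contains $\CS{4}$, so $F^*=F$ and $G=\Z^2\rtimes F$ is conjugacy separable.

Let $H$ be the kernel of the map $F\to\Z/5$ with $a\mapsto0$ and $b\mapsto1$. Each group $F/\CS{4k}$ is a direct product of a $2$-group and groups $\SL_2(\Z/p^j)$. It has no quotient of order $5$, since $\SL_2(\Z)$ has abelianization $\Z/12$. Hence $H^*=F$. The stabilizer of $x=(1,0)$ in $F$ is $\langle a\rangle<H$, so $bx\in H^*x-Hx$. Thus $\Z^2\rtimes H$ is a normal subgroup of index $5$ in $G$ that is not conjugacy separable; compare \cite{MM}.
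\end{exmp}

\begin{exmp}
In rank $4$, the monodromy group of a conjugacy separable group can have infinite index in the arithmetic group in which it is Zariski dense. Let $\mathcal O$ be the ring of Eisenstein integers, and let $K<\SL_2(\mathcal O)$ be the preimage of the figure-eight knot group. It is a congruence subgroup (see \cite{BR}). As $\mathcal O$ is a principal ideal domain, it follows just as for $\Z$ that $K$ has closed orbits on $\mathcal O^2\cong\Z^4$.

Let $H\triangleleft K$ be the preimage of the fibre subgroup. It is finitely generated, and $K/H\cong\Z$ is generated by a meridian. There is only one cusp, so every $x\in\mathcal O^2$ is fixed by a unipotent lift of some conjugate of the meridian. Hence $Hx=Kx$ is closed. So if a finitely generated free group $F$ acts on $\Z^4$ with monodromy group $H$, then $\Z^4\rtimes F$ is conjugacy separable by Theorem \ref{thm:gbs}.
\end{exmp}

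\end{document}
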